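\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\renewcommand{\thelemma}{\Alph{lemma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Homophily and treatment:\\ whom to treat first}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner allocates a limited treatment capacity, over time, among communities exposed to an SIS infection. If communities have the same size and vaccination rate, treating the least infected first minimizes total infection \emph{at every date}, for any number of communities and any level of homophily. This proves a conjecture of Rowthorn, Laxminarayan and Gilligan (2009). The rule is also exactly optimal in the finite stochastic model and, for suitably ordered initial states, on hierarchical, spatial and Gaussian networks. On these networks we characterize the capacity needed for eradication, which falls with homophily. If vaccination rates differ, we find the exact condition under which it is optimal, for an endemic disease, to treat the least vaccinated first. With vaxxers and a minority of anti-vaxxers, priority can reverse at a single threshold of homophily.
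\end{abstract}

\begin{small}
\noindent\textbf{C61} Dynamic Analysis -- \textbf{D85} Network Formation and Analysis: Theory -- \textbf{I18} Public Health
\end{small}

\section{Introduction}

Infections spread through societies in which people mostly meet members of their own community, and health authorities can seldom treat all the infected at once. Our goal is to determine whom they should treat first, and how homophily affects both the answer and the amount of infection that remains.

We start from the SIS (susceptible--infected--susceptible) model with homophily and unequal vaccination rates of \citet{BPP}. They show that homophily can move steady state infection and the cumulative infection caused by an outbreak in opposite directions. This suggests that a ranking of policies will depend on how the planner weighs the short and the long run. We add a treatment capacity to their model, allow any number of communities, and keep the nonlinear dynamics.

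The planner's problem is not convex, so the maximum principle does not certify a solution. For two identical regions, \citet{RLG} showed that the natural policy of equalizing infection is the worst way to use the capacity. They proposed the opposite rule: treat the \emph{less} infected region, and give the other only what is left. Their support for its optimality is numerical. To our knowledge no proof has appeared, even for two regions.

We make three contributions. First, we prove this conjecture in a stronger form. With any number of communities of equal size and vaccination rate, treating the least infected first yields no more infection than any other policy at every date (Proposition \ref{p:lif}). The planner's time preferences are therefore irrelevant. With unequal sizes, the rule needs at most one community's worth of extra capacity to match every policy (Proposition \ref{p:size}). It remains exactly optimal when there are finitely many agents and infections are random (Proposition \ref{p:stoch}).

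Second, we let vaccination rates differ and start from the endemic steady state. For communities of equal size, a single inequality is necessary and sufficient for treating the least vaccinated first to be optimal at every date and capacity (Proposition \ref{p:vax}). For a minority of anti-vaxxers, the inequality says that homophily is below a threshold. Above the threshold, a small capacity should go entirely to the vaxxers (Proposition \ref{p:two}).

Third, with equal vaccination, we show that the priority principle holds on every network satisfying an isoperimetric condition, and that part of this condition is necessary (Proposition \ref{p:net}). On these networks homophily lowers optimally controlled infection at every date, and the capacity needed for eradication is the maximum of a static function of one variable (Proposition \ref{p:erad}). With many small communities this capacity vanishes as homophily becomes complete, whereas equal treatment gains nothing from homophily.

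The intuition is that, under homophily, infection spreads more slowly when the infected are concentrated, because they then often meet each other. Treating the least infected concentrates infection. The difficulty is that the planner might profit from waiting, switching between communities, or letting one relapse. We exclude all such deviations by following the infection in every set of communities, and showing that the advantage of the priority rule on all these sets together is preserved over time.

\subsection*{Related literature}

The paper relates to three lines of work. The first is the optimal control of infections. \citet{RT} study a single population. The closest papers are \citet{RLG} and \citet{ALS}. The latter prove that focusing on one group at a time is optimal when budgets are too tight to treat all the infected in a group. Proposition \ref{p:lif} needs no such restriction, and so covers the phase in which capacity spills over from one community to the next. \citet{NG} add temporary immunity, \citet{DVG} propose an approximate allocation for several subpopulations, and \citet{HT} study targeting and delegation across regions. On general graphs, \citet{DOT} and \citet{SKV} use priority orders with small cuts to bound the extinction time. They obtain performance guarantees, while we obtain exact optimality on a smaller class of networks.

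The second line concerns homophily and diffusion. \citet{GR} study the static allocation of immunization between two groups, \citet{JL} show that homophily facilitates diffusion from a small seed, and \citet{BPP} compare static and linearized dynamic effects. We add a planner who acts during the epidemic.

The third line supplies our methods. Optimality proofs by coupling and majorization are classical in queueing \citep{Winston,Weber,MOA}. Comparisons of mass concentration are classical for elliptic and parabolic equations \citep{Talenti,ALT}, and symmetrization has been applied to population problems \citep{MNT}. What is new here is that these comparisons survive the SIS interaction between communities and a control constraint that depends on the state, and that a change of variables extends them to unequal vaccination.

\bigskip

Section \ref{s:model} sets up the model. Section \ref{s:lif} treats equal vaccination rates, Section \ref{s:vax} unequal ones, and Section \ref{s:net} general networks and eradication. Section \ref{s:concl} concludes. All proofs are in the Appendix.

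\section{The Model}\label{s:model}

There are $n$ communities, and community $i$ contains a share $q_i>0$ of a unit mass of agents. A fraction $x_i\in[0,1)$ of its members is vaccinated and cannot be infected. We write $s_i=1-x_i$ for the unvaccinated fraction, $\rho_i\in[0,s_i]$ for the infected fraction, and $S_i=s_i-\rho_i$ for the susceptible fraction. A bar denotes a population average, so that $\bar\rho=\sum_i q_i\rho_i$ is total infection.

Homophily is a parameter $h\in[0,1]$. A share $h$ of an agent's contacts is reserved for her own community, and the others are drawn from the whole population. The share of her contacts who are infected is thus $\tilde\rho_i=h\rho_i+(1-h)\bar\rho$.

\subsection{The dynamical system}

The transmission rate is $1$. Infected agents recover at rate $\mu>0$, or at rate $\mu+\alpha$ while under treatment, where $\alpha>0$. If $f_i$ is the fraction of community $i$ under treatment, then
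\begin{equation}\label{e:dyn}
\dot\rho_i=S_i\tilde\rho_i-\mu\rho_i-\alpha f_i,\qquad 0\le f_i\le\rho_i,\qquad \bar f\le M(t).
\end{equation}
The \emph{capacity} $M(t)\ge0$ is bounded and measurable. A \emph{feasible path} is an absolutely continuous solution of \eqref{e:dyn} with measurable $f$. With $n=2$ and $M=0$ this is the model of \citet{BPP}. Averaging over communities gives
\begin{equation}\label{e:agg}
\dot{\bar\rho}=(\bar s-\mu-\bar\rho)\bar\rho+h\Cov(S_i,\rho_i)-\alpha\bar f,
\end{equation}
where the covariance uses the weights $q_i$.

\begin{defi}[Priority rule]
Given a labeling of the communities, the priority rule treats the infected of community $1$ first, then those of community $2$, and so on:
\[
\sum_{i\le k}q_if_i=\min\Big\{M(t),\sum_{i\le k}q_i\rho_i\Big\},\qquad k=1,\dots,n.
\]
\end{defi}

The rule is Lipschitz in the state, so it generates a unique path, which we mark with a star.

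\subsection{Cumulative infection and dominance}

The usual objective is cumulative infection, $CI=r\int_0^\infty e^{-rt}\bar\rho(t)\,\dd t$, for a discount rate $r>0$. We establish a stronger property.

\begin{defi}[Dominance]
A policy is dominant if, at every date, its total infection is at most that of every feasible path with the same initial state.
\end{defi}

A dominant policy minimizes $CI$ for every $r$. It also minimizes long-run infection, peak infection, and any increasing cost of congestion. A rule that is dominant for every capacity also covers costly treatment and intertemporal budgets: given any plan, set $M(t)$ equal to the treatment that the plan uses, and the rule achieves no more infection with no more treatment.

\section{Least infected first}\label{s:lif}

In this section all communities have the same vaccination rate, and $s_i=s$.

\subsection{The deterministic model}

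\begin{prop}[Least infected first]\label{p:lif}
Let communities have equal size, and label them so that $\rho_1(0)\le\dots\le\rho_n(0)$. For every $h\in[0,1]$ and every capacity, the priority rule preserves this ranking and is dominant. If $h>0$, any feasible path that minimizes $CI$ coincides at each date with the priority path, up to a relabeling of communities.
\end{prop}

\citet{RLG} study two regions of size $N$ with
\[
\dot I_i=(N-I_i)(\beta I_i+\gamma I_j)-\mu I_i-\alpha F_i,
\]
where $F_i$ is the number treated. When transmission is stronger within than between regions, rescaling time turns this into \eqref{e:dyn} with $n=2$, $s=1$ and $h=(\beta-\gamma)/(\beta+\gamma)$. Proposition \ref{p:lif} thus proves their conjecture.

\paragraph{Intuition.} With equal vaccination, the covariance in \eqref{e:agg} equals $-\Var(\rho_i)$, so dispersion slows the epidemic. This alone is not a proof, because a policy with higher total infection may have higher variance. The quantities that can be compared are the infections in the $k$ least infected communities, for all $k$. Suppose another policy catches up with the priority rule at some $k$, while being no better at the other values. Within those $k$ communities the priority rule has more dispersion, imports less infection, and treats as many agents as possible. So the other policy cannot overtake it.

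Equal sizes are needed for exact optimality, as an example in Section \ref{s:net} shows. But the loss from unequal sizes is limited to one community.

\begin{prop}[Unequal sizes]\label{p:size}
Let sizes be arbitrary, and label communities so that $\rho_1(0)\le\dots\le\rho_n(0)$. At every date, the priority rule with capacity $M(t)+s\max_iq_i$ has total infection at most that of every feasible path with capacity $M(t)$.
\end{prop}

\subsection{The stochastic model}

Now let each community have $N$ agents, of whom $N_0$ are unvaccinated. Let $X_i$ be the number infected and $\bar X=\sum_iX_i/n$. The planner treats $F_i\le X_i$ agents in community $i$, with $\sum_iF_i\le M(t)$, where $M(t)$ is now a number of places. The count $X_i$
\[
\text{rises by one at rate }\ \frac{N_0-X_i}{N}\big(hX_i+(1-h)\bar X\big),\qquad
\text{falls by one at rate }\ \mu X_i+\alpha F_i .
\]
Policies may be randomized and may depend on the whole past. \emph{Least infected first} fills the places in increasing order of the current counts, breaking ties arbitrarily.

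\begin{prop}[Finite populations]\label{p:stoch}
Let $X$ follow any policy with homophily $h$. Let $X^*$ follow least infected first with homophily $h'\ge h$, from the same initial state. The two processes can be constructed on one probability space so that, almost surely,
\[
\sum_iX_i^*(t)\le\sum_iX_i(t)\qquad\text{for all }t\ge0.
\]
\end{prop}

With $h'=h$, the rule minimizes cumulative infection, peak infection and the extinction time in the sense of first-order stochastic dominance. It is therefore optimal whatever the planner's attitude to risk. With $h'>h$, homophily weakly improves all three outcomes.

\section{Vaxxers vs anti-vaxxers}\label{s:vax}

We now let vaccination rates differ. Assume $h\in(0,1)$ and $\mu<\bar s$. Without treatment there is then a unique interior steady state $\rho^{SS}$ \citep{LY}, and we take it as the initial state. Define the \emph{gap} of community $i$ as
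\[
d_i=\big|hs_i+(1-h)\bar\rho^{SS}-\mu\big| .
\]

\begin{prop}[Unequal vaccination]\label{p:vax}
\leavevmode
\begin{enumerate}
\item Let sizes be equal and $x_1\le\dots\le x_n$, not all equal. Let $s'$ be the average of the two largest distinct values of $s_i$. Treating the least vaccinated first is dominant for every capacity if and only if
\begin{equation}\label{e:cond}
\mu\ge hs'+(1-h)\bar\rho^{SS}.
\end{equation}
\item Let sizes be arbitrary, and suppose that communities with different vaccination rates have different gaps. Among the communities with the lowest gap, pick one of smallest size. There is $M_0>0$ such that, if $M(t)\le M_0$ for all $t$, giving the entire capacity to this community is dominant.
\end{enumerate}
\end{prop}

\paragraph{Intuition.} Curing an agent removes a source of contagion, which matters in proportion to the local susceptibles $S_i$. It also creates a susceptible, who is reinfected in proportion to the local infected $\rho_i$. These are the contagion and size effects of \citet{BPP}. Their difference, $S_i-\rho_i$, is the index that determines priority. At the steady state the index is highest where the gap is lowest. Indeed, for given $\bar\rho$, a small change in $\rho_i$ fades at rate $(d_i^2+4\mu(1-h)\bar\rho^{SS})^{1/2}$, so this is where a cure lasts longest. Condition \eqref{e:cond} says that the least vaccinated have the lowest gaps. Treatment reduces $\bar\rho$ and so can only relax the condition, which is why it works for every capacity.

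To return to the setting of \citet{BPP}, let each community consist either of anti-vaxxers, with vaccination rate $x_a$, or of vaxxers, with rate $x_v>x_a$. Let $q$ be the total share of anti-vaxxers.

\begin{prop}[Reversal of priority]\label{p:two}
Let $q\le1/2$. There is $h^*\in[0,1)$, depending only on $(q,x_a,x_v,\mu)$, such that:
\begin{enumerate}
\item if $h\le h^*$ and communities have equal size, treating anti-vaxxers first is dominant for every capacity;
\item if $h>h^*$, treating only vaxxers is dominant for every small enough capacity, which should all go to one of their smallest communities.
\end{enumerate}
Moreover, $h^*>0$ if and only if $\mu>\bar s/2$.
\end{prop}

So when homophily is high, or the disease is contagious enough, scarce treatment should go to the group that is already better protected.

\section{Networks, homophily and eradication}\label{s:net}

\subsection{Nested networks}

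We return to a common unvaccinated fraction $s=1-x$, and replace communities by an atomless probability space $\Omega$ of locations. We write $|A|$ for the mass of a set. A \emph{network} $K$ is the joint law of the locations of two agents who meet. It is symmetric, and both marginals equal the population distribution. We write $K(A,B)$ for the probability of $A\times B$, and $Kg(\omega)$ for the average of $g$ over the contacts of $\omega$. Infection evolves in $L^1(\Omega)$ according to
\begin{equation}\label{e:net}
\dot\rho=(s-\rho)K\rho-\mu\rho-\alpha f,\qquad 0\le f\le\rho\le s,\qquad \textstyle\int f\le M(t).
\end{equation}
When $\mu<s$, the constant $\rho^{SS}=s-\mu$ is the endemic steady state without treatment.

An \emph{order} is a uniformly distributed map $\sigma:\Omega\to[0,1]$. Its initial segments are $E_a=\{\sigma\le a\}$. The priority rule sets $f=\rho\one_{E_z}$, where $z\in[0,1]$ is the largest number with $\int_{E_z}\rho\le M(t)$. An infection profile is \emph{sorted} if it is a nondecreasing function of $\sigma$. Uniform profiles, including $\rho^{SS}$, are sorted for every order.

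\begin{defi}[Nested network]
Fix an order. A network $K'$ is more homophilous than $K$ if
\[
K(A,B)\le K'(E_{|A|},E_{|B|})\qquad\text{for all measurable }A,B.
\]
A network $K$ is nested if this holds with $K'=K$.
\end{defi}

Thus, in a nested network, initial segments have the most contacts with each other among sets of given masses. There are three leading examples.

\begin{enumerate}
\item \emph{Communities and hierarchies.} Let $\Omega=[0,1]$ and $\sigma(\omega)=\omega$. Under $P_n$ agents meet uniformly within each of $n$ equal intervals, and under $P_\infty$ they meet only at their own location. Every mixture of these networks is nested. This includes neighborhoods within towns within regions. Under $hP_n+(1-h)P_1$, community averages obey \eqref{e:dyn}, and raising $h$ makes the network more homophilous.
\item \emph{Geography.} Let $\Omega$ be a circle or a sphere, and let the density of contacts be a bounded nonincreasing function of distance. \citet{BT} prove that $K(A,B)$ does not decrease when $A$ and $B$ are replaced by concentric caps of the same masses. So the network is nested.
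\item \emph{Continuous traits.} Let traits be standard Gaussian in $\mathbb R^d$, and let an agent at $\omega$ meet an agent at $h\omega+\sqrt{1-h^2}\,\xi$, with $\xi$ an independent standard Gaussian. \citet{Borell} proves the same inequality with parallel half-spaces, so the network is nested. Raising $h$ makes it more homophilous, because bivariate normal orthant probabilities increase with the correlation \citep{Slepian}.
\end{enumerate}

\begin{prop}[Priority on networks]\label{p:net}
\leavevmode
\begin{enumerate}
\item Let $K'$ be nested and more homophilous than $K$, and let the initial state be sorted. The priority path $\rho^*$ on $K'$ and any feasible path $\rho$ on $K$ satisfy
\begin{equation}\label{e:lorenz}
\int_{E_{|A|}}\rho^*(t)\le\int_A\rho(t)\qquad\text{for all }A\text{ and }t.
\end{equation}
In particular, the priority rule is dominant on every nested network, and its total infection is weakly lower at every date on a more homophilous nested network.
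\item Conversely, let $K$ be any network and $\mu<s$. If the priority rule is dominant from $\rho^{SS}$ for every constant capacity, then $K(A,A)\le K(E_{|A|},E_{|A|})$ for all $A$.
\end{enumerate}
\end{prop}

On a sphere, for instance, the optimal policy from the endemic state treats a single cap, whose boundary moves as capacity is freed.

Part 2 shows why sizes matter. Take two communities of masses $1/3$ and $2/3$, with $h>0$. Among sets of mass $1/3$, only the first community maximizes $K(A,A)$. Among sets of mass $2/3$, only the second does. They cannot both be initial segments, so no order is dominant for all capacities.

\subsection{Eradication}

Let $K$ be nested, let capacity be a constant $M>0$, and start from $\rho^{SS}$. Assume $0<\rho^{SS}<\alpha$, so that treating everybody would eradicate the disease. Let $\rho^z$ be the largest steady state when all the infected in $E_z$, and no others, are treated. The capacity that this steady state uses is $L(z)=\int_{E_z}\rho^z$. Define
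\[
M_c=\sup_zL(z),\qquad V(M)=\sup\{\bar\rho^{\,z}:L(z)\ge M\},\quad\text{with }\sup\emptyset=0.
\]

\begin{prop}[Critical capacity]\label{p:erad}
\leavevmode
\begin{enumerate}
\item Every feasible path has $\bar\rho(t)\ge V(M)$ for all $t$, and the priority path has $\bar\rho^*(t)\to V(M)$. Hence the disease is eradicated if $M>M_c$, while if $M<M_c$ no policy ever brings total infection below $M$.
\item $M_c$ is weakly lower on a more homophilous nested network, and
\[
M_c\le\frac{s\rho^{SS}}{\alpha-\rho^{SS}}\,\sup_zK(E_z,\Omega\setminus E_z).
\]
\item With many small communities, that is $K=hP_\infty+(1-h)P_1$,
\[
M_c\sim(1-h)\,\frac{s\rho^{SS}}{4(\alpha-\rho^{SS})}\qquad\text{as }h\to1.
\]
\end{enumerate}
\end{prop}

For comparison, suppose that treatment is shared equally. Infection then stays uniform and obeys $\dot\rho=\rho(\rho^{SS}-\rho)-\alpha\min\{M,\rho\}$. Eradication requires $M>(\rho^{SS})^2/(4\alpha)$ on every network. So equal treatment can require an arbitrarily large multiple of the capacity that is actually needed.

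\section{Conclusion}\label{s:concl}

For a broad class of societies, the allocation of scarce treatment involves no conflict between the short and the long run. With equal vaccination, the planner should protect the least infected part of society and enlarge it as capacity allows. Homophily is what makes this targeting valuable.

With unequal vaccination, priority follows the difference between the susceptible and infected fractions. This favors anti-vaxxers when homophily and contagiousness are low, and vaxxers otherwise.

Some cases remain open. We do not determine the optimal policy when \eqref{e:cond} fails and capacity is large, or for unsorted initial states on general nested networks. Finally, our objective depends only on total infection. The optimal policy makes infection as unequal as it can, and a planner who also values equality across communities would face a trade-off.

\appendix
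\section{Proofs}

Throughout, $\Lambda=1+\mu+\alpha$ and $u_+=\max\{u,0\}$.

\subsection{A comparison lemma for communities}

Define
\[
y_i=S_i-\rho_i=s_i-2\rho_i\in[-1,1],\qquad c_i(m)=\big(\mu-(1-h)m\big)s_i-\tfrac h2s_i^2 .
\]
Since $S_i\rho_i=(s_i^2-y_i^2)/4$, system \eqref{e:dyn} becomes
\begin{equation}\label{e:y}
\dot y_i=\tfrac h2y_i^2-\big(\mu+(1-h)\bar\rho\big)y_i+c_i(\bar\rho)+2\alpha f_i .
\end{equation}
We identify communities with consecutive intervals of lengths $q_1,\dots,q_n$ in $[0,1]$, and vectors with step functions. So, for a set $A$ of communities, $|A|=\sum_{i\in A}q_i$ and $\int_Ay=\sum_{i\in A}q_iy_i$.

\begin{lemma}\label{l:comm}
Consider a feasible path with capacity $M$, and the priority path from the same initial state with capacity $M^*$. Suppose that $y_i(0)$ and, for every $t$, $c_i(\bar\rho^*(t))$ are nonincreasing in $i$. Suppose also that one of the following holds:
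\begin{enumerate}
\item[(a)] $s_i$ is nonincreasing in $i$, sizes are equal, and $M^*=M$;
\item[(b)] $s_i$ is nonincreasing in $i$, and $M^*=M+\max_iq_is_i$;
\item[(c)] for all $t$, $M^*(t)=M(t)\le q_1\rho_1^*(t)$, and $y_i(t)\le y_1(t)$ whenever $q_i<q_1$.
\end{enumerate}
Then $y_i^*(t)$ is nonincreasing in $i$, and $\int_Ay(t)\le\int_0^{|A|}y^*(t)$ for every set $A$ of communities and every $t$. In particular, $\bar\rho^*(t)\le\bar\rho(t)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the ranking is preserved.} Let $\delta=y^*_{i+1}-y^*_i$. If $\delta>0$, then $f^*_{i+1}\le f^*_i$. This is clear if $f^*_{i+1}=0$. Otherwise we are in case (a) or (b) and community $i$ is fully treated, so
\[
f_i^*=\tfrac12(s_i-y_i^*)>\tfrac12(s_{i+1}-y^*_{i+1})\ge f^*_{i+1}.
\]
By \eqref{e:y} and the ordering of the $c_i$, we get $\dot\delta\le\delta$ almost everywhere on $\{\delta>0\}$. As $\delta(0)\le0$, $\delta$ never becomes positive.

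\textbf{Step 2: the deficit.} Define the continuous function
\[
D(t)=\max_A\Big(\int_Ay(t)-\int_0^{|A|}y^*(t)\Big).
\]
It is nonnegative, because $A$ may be empty, and $D(0)=0$. Fix $t$ with $D(t)>0$, let $A$ attain the maximum, and put $a=|A|$.

In case (c) we may assume $a\ge q_1$. Indeed, if $a<q_1$, all members of $A$ are smaller than community 1. Then $0<D(t)\le a(y_1-y_1^*)\le q_1(y_1-y_1^*)$, so $\{1\}$ attains the maximum too.

Let $\varphi(y)=\frac h2y^2+(1-(1-h)\bar\rho^*)y$. Along both paths, \eqref{e:y} can be written as
\begin{equation}\label{e:y2}
\dot y_i+\Lambda y_i=\varphi(y_i)+c_i(\bar\rho^*)+\alpha(y_i+2f_i)+2(1-h)(\bar\rho^*-\bar\rho)S_i,
\end{equation}
where the last term vanishes along the priority path. We bound the four terms on the right at an arbitrary date $\tau\le t$, writing $D=D(\tau)$.

\textbf{Step 3: four bounds.} For any $k$, let $B=\{i\in A:y_i>k\}$. Then
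\[
\int_A(y-k)_+=\int_B(y-k)\le\int_0^{|B|}(y^*-k)+D\le\int_0^a(y^*-k)_++D.
\]
On $[-1,1]$ we have
\[
\varphi(y)=\varphi(-1)+\varphi'(-1)(y+1)_++h\int_{-1}^1(y-k)_+\,\dd k,
\]
with $\varphi'(-1)=(1-h)(1-\bar\rho^*)\ge0$ and $\varphi'(-1)+2h\le2$. Hence $\int_A\varphi(y)\le\int_0^a\varphi(y^*)+2D$.

For the second term, $\int_Ac\le\int_0^ac$ because $c$ is nonincreasing.

For the third term, we claim that
\begin{equation}\label{e:treat}
\int_A(y+2f)\le\int_0^a(y^*+2f^*)+D.
\end{equation}
In case (c) this follows from $\int_0^af^*=M\ge\int_Af$. In the other cases,
\begin{equation}\label{e:cover}
\int_0^af^*\ge\min\Big\{M,\int_0^a\rho^*\Big\}.
\end{equation}
In case (a) this is the definition of the rule, since $a$ is a multiple of $1/n$. In case (b), let $j$ be the community containing the point $a$. Either communities $1,\dots,j$ are all fully treated, or they exhaust $M^*$. In the latter event $j$ uses at most $q_js_j$, so those before it use at least $M$. This proves \eqref{e:cover}. Since $y+2\rho=s$, we obtain
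\[
\int_0^a(y^*+2f^*)\ge\min\Big\{\int_0^ay^*+2M,\int_0^as\Big\},\qquad
\int_A(y+2f)\le\min\Big\{\int_Ay+2M,\int_As\Big\}.
\]
As $\int_As\le\int_0^as$, inequality \eqref{e:treat} follows.

Finally, $2(\bar\rho^*-\bar\rho)=\bar y-\bar y^*\le D$ and $0\le S_i\le1$, so the integral of the fourth term over $A$ is at most $D$.

\textbf{Step 4: conclusion.} Integrate \eqref{e:y2} over $A$ for the feasible path and over $[0,a]$ for the priority path, and subtract. Multiplying by $e^{\Lambda\tau}$ and integrating over time gives $D(t)\le(3+\alpha)\int_0^tD(\tau)\,\dd\tau$. This also holds when $D(t)=0$, so Gronwall's inequality yields $D\equiv0$.
\end{proof}

\subsection{Proofs of Section \ref{s:lif}}

\subsubsection*{Proof of Propositions \ref{p:lif} and \ref{p:size}}

With equal vaccination all the $c_i$ coincide, and $y_i(0)$ is nonincreasing. Cases (a) and (b) of Lemma \ref{l:comm} give the preservation of the ranking and the two comparisons.

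For uniqueness, suppose that a feasible path also minimizes $CI$. By dominance and continuity, $\bar\rho=\bar\rho^*$ at all dates. Lemma \ref{l:comm} then says that $y^*(t)$ majorizes $y(t)$. So $\Var(\rho_i)\le\Var(\rho_i^*)$, with equality only if the two vectors are permutations of each other \citep[Ch.~3]{MOA}. Also $\bar f\le\min\{M,\bar\rho\}=\bar f^*$. By \eqref{e:agg},
\[
h\big(\Var(\rho_i^*)-\Var(\rho_i)\big)+\alpha(\bar f^*-\bar f)=0
\]
at almost every date. If $h>0$, the variances therefore agree at almost every date, and so at every date. \qed

\subsubsection*{Proof of Proposition \ref{p:stoch}}

Take two independent Poisson clocks of rate $nN_0\Lambda$, one for infections and one for recoveries. Each ring carries an independent mark $u$, uniform on $[0,nN_0\Lambda]$. When the infection clock rings, each process lists its communities in increasing order of their counts and lays their infection rates end to end, starting from $0$. An infection occurs in the community whose segment contains $u$, if there is one. Recoveries are generated in the same way. Both processes use the same rings and marks, and each has its prescribed rates.

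For integers $c\ge1$ let $G_c(X)=\sum_i\min\{X_i,c\}$. We show by induction over rings that $G_c(X^*)\le G_c(X)$ for all $c$. For $c\ge N_0$, $G_c$ is the total number infected, so this proves the claim and we need only consider $c\le N_0$. A ring changes $G_c(X^*)-G_c(X)$ by at most one. It thus suffices to consider a value of $c$ with $G_c(X^*)=G_c(X)$ just before the ring.

\textbf{Infections.} Let $w(j)=(N_0-j)/N$ for $j<c$, and $w(j)=0$ for $j\ge c$. The quantity $G_c(X)$ rises exactly when $u$ falls below the total infection rate of the communities with count less than $c$, which is
\[
B^h(X)=\sum_iw(X_i)\big(hX_i+(1-h)\bar X\big).
\]
We need $B^{h'}(X^*)\le B^h(X)$. Since $w$ is nonincreasing, $\sum_iw(X_i^*)(X_i^*-\bar X^*)\le0$, and so $B^{h'}(X^*)\le B^h(X^*)$.

Let $\psi(j)=w(j)(hj+(1-h)\bar X)$. On $\{0,\dots,c\}$ this is a concave quadratic whose last value has been lowered to zero, so it is concave there. It is constant for $j\ge c$. Hence, for all $j\ge0$,
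\[
\psi(j)=\psi(0)+\sum_{k=1}^cb_k\min\{j,k\},\qquad b_1,\dots,b_{c-1}\ge0 .
\]
Using $\bar X^*\le\bar X$, the induction hypothesis for $k<c$, and equality at $c$,
\[
B^h(X^*)\le\sum_i\psi(X_i^*)\le\sum_i\psi(X_i)=B^h(X).
\]
So if $G_c(X^*)$ rises, $G_c(X)$ rises too.

\textbf{Recoveries.} The quantity $G_c$ falls exactly when $u$ falls below the total recovery rate of the communities with count at most $c$. The number of infected in these communities is
\[
W(X)=(c+1)G_c(X)-c\,G_{c+1}(X).
\]
Equality at $c$ and the induction hypothesis at $c+1$ give $W(X^*)\ge W(X)$. For $X^*$ the recovery rate in question equals $\mu W(X^*)+\alpha\min\{M,W(X^*)\}$. For $X$ it is at most $\mu W(X)+\alpha\min\{M,W(X)\}$. So if $G_c(X)$ falls, $G_c(X^*)$ falls too. \qed

\subsection{Proofs of Section \ref{s:vax}}

We first collect some facts. From the definition of $c_i$,
\begin{equation}\label{e:cdiff}
c_i(m)-c_j(m)=(s_i-s_j)\Big(\mu-(1-h)m-h\,\frac{s_i+s_j}2\Big).
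\end{equation}
At $m=\bar\rho^{SS}$ this equals $(d_j^2-d_i^2)/(2h)$. At the steady state, \eqref{e:y} gives
\[
(y_i-y_j)\Big(\mu+(1-h)\bar\rho^{SS}-h\,\frac{y_i+y_j}2\Big)=c_i-c_j .
\]
The second factor is positive, because $S_i\tilde\rho_i=\mu\rho_i$ implies $hy_i\le hS_i\le\mu$. So, at the steady state,
\begin{equation}\label{e:sign}
y_i-y_j,\qquad c_i-c_j,\qquad d_j-d_i\qquad\text{have the same sign.}
\end{equation}

The untreated vector field is cooperative on $\prod_i[0,s_i]$, so sub- and supersolutions that are initially ordered remain ordered \citep[Ch.~3]{Smith}. Hence every feasible path satisfies $\rho_i(t)\le\rho_i^{SS}$. At $(1-\varepsilon)\rho^{SS}$, the $i$th component of the untreated field is $\varepsilon(1-\varepsilon)\rho_i^{SS}\tilde\rho_i^{SS}>0$. If this exceeds $\alpha M_0/q_i$ for all $i$, then every feasible path with capacity at most $M_0$ satisfies
\begin{equation}\label{e:near}
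(1-\varepsilon)\rho_i^{SS}\le\rho_i(t)\le\rho_i^{SS}\qquad\text{for all }i\text{ and }t.
\end{equation}

\subsubsection*{Proof of Proposition \ref{p:vax}}

\textbf{Part 1.} Suppose \eqref{e:cond} holds. By \eqref{e:cdiff}, $c_i(m)$ is nonincreasing in $i$ for every $m\le\bar\rho^{SS}$, and so along the priority path. By \eqref{e:sign}, $y_i(0)$ is nonincreasing. Lemma \ref{l:comm}(a) gives dominance.

Suppose \eqref{e:cond} fails. Choose $i<j$ such that $s_i>s_j$ are the two largest distinct values. By \eqref{e:cdiff} and \eqref{e:sign}, $y_i(0)<y_j(0)$. Take the constant capacity $M=(\sum_{l<i}\rho_l^{SS}+\eta)/n$, with $0<\eta<\min\{\rho_i^{SS},\rho_j^{SS}\}$. Compare the priority rule with the rule in which $i$ and $j$ exchange places. Near $t=0$ both exhaust the capacity, so both satisfy
\[
\dot{\bar\rho}=\frac h{4n}\sum_l(s_l^2-y_l^2)+(1-h)\bar\rho(\bar s-\bar\rho)-\mu\bar\rho-\alpha M .
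\]
They have the same $\bar\rho(0)$ and $\dot{\bar\rho}(0)$, and $\dot y_l(0)=2\alpha f_l(0)$. The exchange moves treatment $\eta$ from $i$ to $j$, and therefore lowers $\ddot{\bar\rho}(0)$ by $h\alpha\eta\,(y_j(0)-y_i(0))/n>0$. So the priority rule is not dominant.

\textbf{Part 2.} Label communities by increasing gap, breaking ties by increasing size. By \eqref{e:sign}, $y_i(0)$ and $c_i(\bar\rho^{SS})$ are nonincreasing. Ties occur only between communities with equal vaccination rates, whose functions $c_i$ coincide. Also, $q_i<q_1$ implies $y_i(0)<y_1(0)$. Take $\varepsilon$ so small that all these strict inequalities persist in the region \eqref{e:near}. Take $M_0$ so small that \eqref{e:near} holds and $M_0\le(1-\varepsilon)q_1\rho_1^{SS}$. Then Lemma \ref{l:comm}(c) applies to every feasible path. \qed

\subsubsection*{Proof of Proposition \ref{p:two}}

By uniqueness, the steady state is the same in all communities of one kind, so it depends only on $(q,x_a,x_v,\mu,h)$. Here $s'=(s_a+s_v)/2\ge\bar s>\mu$. For $h\in[0,1)$ define
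\[
\Gamma(h)=hs'+(1-h)\bar\rho^{SS}-\mu .
\]
If $\Gamma(h)\le0$, part 1 of Proposition \ref{p:vax} applies. If $\Gamma(h)>0$, then $d_v<d_a$ by \eqref{e:cdiff} and \eqref{e:sign}, and part 2 applies. It remains to find the sign of $\Gamma$.

At the steady state $S_i=\mu\rho_i/(h\rho_i+(1-h)\bar\rho)$, which is concave in $\rho_i$. Jensen's inequality gives $\bar\rho^{SS}\ge\bar s-\mu>0$, with equality at $h=0$. This bound, uniqueness and compactness imply that the steady state is continuous in $h\in[0,1)$.

If $\mu\le\bar s/2$, then $\bar\rho^{SS}\ge\mu$, so $\Gamma>0$ on $(0,1)$ and we set $h^*=0$.

If $\mu>\bar s/2$, then $\Gamma(0)<0$, while $\Gamma(h)>0$ for $h>\mu/s'$. At a zero of $\Gamma$ we have $y_a=y_v$, so $\rho_a-\rho_v=S_a-S_v=(x_v-x_a)/2$. Equation \eqref{e:agg} and $\Gamma=0$ then give
\[
h=\frac{4\bar\rho\,(\bar\rho-\bar s+\mu)}{q(1-q)(x_v-x_a)^2},\qquad h=\frac{\mu-\bar\rho}{s'-\bar\rho}.
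\]
On $[\bar s-\mu,\bar s)$ the first expression is strictly increasing in $\bar\rho$ and the second strictly decreasing. So $\Gamma$ has exactly one zero $h^*$, and it is negative before $h^*$ and positive after. \qed

\subsection{Proofs of Section \ref{s:net}}

\subsubsection*{The first example is nested}

Let $a_i,b_i\in[0,1]$ be the shares of interval $i$ covered by $A$ and $B$. Then $P_n(A,B)=\sum_ia_ib_i/n$. Arranging both sequences in decreasing order does not lower this sum. Neither does moving the mass of $(a_i)$, and then that of $(b_i)$, to the first intervals. So $P_n$ is nested. So is $P_\infty$, since $P_\infty(A,B)=|A\cap B|$, and the property passes to mixtures. Finally, $P_n\one_{E_b}$ is nonincreasing with mean $b$. Hence $P_n(E_a,E_b)\ge ab=P_1(E_a,E_b)$, which gives the comparison in $h$.

\subsubsection*{Three lemmas}

Let $\mathcal C$ be the set of nonincreasing functions of $\sigma$ with values in $[0,1]$. Up to null sets, these are the mixtures of the indicators $\one_{E_a}$. The set $\mathcal C$ is convex, closed in $L^1$, and closed under products.

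\begin{lemma}\label{l:rearr}
Let $K'$ be nested and more homophilous than $K$. Then $K'$ maps $\mathcal C$ into itself. Moreover, let $u,v:\Omega\to[0,1]$, $\hat u,\hat v\in\mathcal C$ and $D\ge0$ satisfy
\[
\int_Au\le\int_{E_{|A|}}\hat u+D,\qquad\int_Av\le\int_{E_{|A|}}\hat v+D\qquad\text{for all }A.
\]
Then $\int u\,Kv\le\int\hat u\,K'\hat v+2D$.
\end{lemma}

\begin{proof}
The function $g=K'\one_{E_b}$ satisfies $\int_Ag\le\int_{E_{|A|}}g$ for all $A$. So its essential infimum on $E_a$ is at least its essential supremum outside $E_a$; otherwise we could exchange two small sets of equal mass. As this holds for all $a$, we have $g\in\mathcal C$. Taking mixtures proves the first claim.

Let $u^\sharp=\int_0^1\one_{E_{|\{u>k\}|}}\,\dd k\in\mathcal C$, and define $v^\sharp$ likewise. Then
\[
\int u\,Kv=\int_0^1\!\!\int_0^1K(\{u>k\},\{v>l\})\,\dd k\,\dd l\le\int u^\sharp K'v^\sharp .
\]
We have $\int_{E_a}u^\sharp=\max_{|A|=a}\int_Au\le\int_{E_a}\hat u+D$. Taking mixtures, $\int u^\sharp w\le\int\hat uw+D$ for all $w\in\mathcal C$, and similarly for $v$. Apply this to $u$ with $w=K'v^\sharp$. Then use the symmetry of $K'$ and apply it to $v$ with $w=K'\hat u$.
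\end{proof}

In terms of $S=s-\rho$, equation \eqref{e:net} reads
\begin{equation}\label{e:duh}
S(t)=e^{-\Lambda t}S(0)+\int_0^te^{-\Lambda(t-\tau)}R(\tau)\,\dd\tau,\qquad R=S(x+KS)+\mu s+\alpha(S+f).
\end{equation}

\begin{lemma}\label{l:exist}
For every network and order, the priority path exists, is unique, and is pointwise nondecreasing in the initial state. If the network is nested and the initial state is sorted, the path stays sorted.
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ have priority treatments $f,f'$ and cutoffs $z\le z'$. On $E_z$ we have $f-f'=\rho-\rho'$. If $z<z'$, then $\int_{E_z}\rho=M$, and so $\int_{E_{z'}\setminus E_z}\rho'\le\int_{E_z}(\rho-\rho')$. Thus
\begin{equation}\label{e:lip}
\|f-f'\|_1\le2\|\rho-\rho'\|_1 .
\end{equation}
The rule is also Lipschitz in $M$.

Under the rule, $S+f$ equals $s$ on $E_z$ and $S$ elsewhere, and $z$ is nondecreasing in $S$. So $S\mapsto R/\Lambda$ is an order-preserving Lipschitz map of $\{0\le S\le s\}\subset L^1$ into itself. If the network is nested, this map preserves $\mathcal C$, by Lemma \ref{l:rearr}. The right side of \eqref{e:duh} is a convex combination of $S(0)$ and values of $R/\Lambda$. The Picard iterates therefore converge to the unique solution, and they inherit these properties.
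\end{proof}

\begin{lemma}\label{l:net}
Let $K'$ be nested and more homophilous than $K$, and let $(\rho,f)$ be feasible on $K$. Let $(\rho^*,f^*)$ solve \eqref{e:net} on $K'$, possibly with a larger capacity. Suppose that $\rho^*$ is sorted and satisfies $\int_{E_a}f^*\ge\min\{M,\int_{E_a}\rho^*\}$ for all $a$, at all dates. If \eqref{e:lorenz} holds at $t=0$, it holds for all $t$.
\end{lemma}

\begin{proof}
Let $D(t)=\sup_A\big(\int_AS(t)-\int_{E_{|A|}}S^*(t)\big)$. This function is continuous and nonnegative, $D(0)=0$, and we must show that $D\equiv0$.

Fix $A$ and let $a=|A|$. For every $B$,
\[
\int_BS\one_A\le\int_{E_{|A\cap B|}}S^*+D\le\int_{E_{|B|}}S^*\one_{E_a}+D.
\]
Lemma \ref{l:rearr}, with $u=S\one_A$, $\hat u=S^*\one_{E_a}$, $v=S$ and $\hat v=S^*$, gives
\[
\int_AS\,KS\le\int_{E_a}S^*K'S^*+2D.
\]
Next,
\[
\int_A(S+f)\le\min\Big\{\int_AS+M,\,sa\Big\}\le\min\Big\{\int_{E_a}S^*+M,\,sa\Big\}+D\le\int_{E_a}(S^*+f^*)+D.
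\]
Hence $\int_AR\le\int_{E_a}R^*+(3+\alpha)D$. Substituting in \eqref{e:duh} and taking the supremum over $A$ gives $D(t)\le(3+\alpha)\int_0^tD$. Gronwall's inequality concludes.
\end{proof}

\subsubsection*{Proof of Proposition \ref{p:net}}

Part 1 follows from Lemmas \ref{l:exist} and \ref{l:net}, since the priority rule satisfies $\int_{E_a}f^*=\min\{M,\int_{E_a}\rho^*\}$.

For part 2, fix $A$ with $a=|A|\in(0,1)$ and let $M=a\rho^{SS}$. Since $\Omega$ is atomless, some order has $A$ as an initial segment. Consider its priority path. We have $\|\rho(t)-\rho^{SS}\|_\infty=O(t)$, and so, by \eqref{e:lip}, $\|f(t)-\rho^{SS}\one_A\|_1=O(t)$. It follows that
\[
\rho(t)=\rho^{SS}-\alpha\rho^{SS}t\,\one_A+e(t),\qquad\|e\|_1=O(t^2),\quad\|e\|_\infty=O(t).
\]
For small $t$ the capacity is exhausted. Integrating \eqref{e:net} over $\Omega$,
\begin{align*}
\dot{\bar\rho}&=(\rho^{SS}-\bar\rho)\bar\rho-\alpha M-\int(\rho-\bar\rho)\,K(\rho-\bar\rho)\\
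&=(\rho^{SS}-\bar\rho)\bar\rho-\alpha M-(\alpha\rho^{SS}t)^2\big(K(A,A)-a^2\big)+O(t^3).
\end{align*}
The original priority path satisfies the same equation with $E_a$ in place of $A$. Subtracting and integrating,
\[
\bar\rho(t)-\bar\rho^*(t)=\tfrac13(\alpha\rho^{SS})^2\big(K(E_a,E_a)-K(A,A)\big)t^3+O(t^4).
\]
Dominance requires the leading coefficient to be nonnegative. \qed

\subsubsection*{Proof of Proposition \ref{p:erad}}

The steady states with $E_z$ treated are the fixed points of the order-preserving map
\[
\Theta_z(\rho)=\frac{sK\rho}{K\rho+\mu+\alpha\one_{E_z}} .
\]
Taking essential suprema shows that all of them are at most $\rho^{SS}$, and that for $z=1$ the only one is zero. The iterates of $\Theta_z$ from $\rho^{SS}$ decrease to the largest fixed point $\rho^z$. They are sorted, by Lemma \ref{l:rearr}, and so $\rho^z$ is sorted.

\textbf{Part 1.} If $L(z)\ge M$, Lemma \ref{l:net} applies with the stationary reference path $(\rho^z,\rho^z\one_{E_z})$. So every feasible path has $\bar\rho(t)\ge\bar\rho^{\,z}\ge M$, and hence $\bar\rho(t)\ge V(M)$.

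If $S\ge\mu$ then $R\ge\Lambda\mu$, so the Picard iterates show that the priority path stays below $\rho^{SS}=\rho^*(0)$. The dynamics are autonomous and monotone in the initial state, so $\rho^*(t+\tau)\le\rho^*(t)$ for all $\tau\ge0$. The path thus converges in $L^1$ to a limit $\rho^\infty$, which by \eqref{e:duh} is a steady state of the priority rule. Let $z$ be its cutoff. Then $\rho^\infty\le\rho^z$. If $z=1$, then $\rho^\infty=0$. If $z<1$, then $M=\int_{E_z}\rho^\infty\le L(z)$. In both cases $\bar\rho^\infty\le V(M)$.

\textbf{Part 2.} By part 1 and Proposition \ref{p:net}, $V(M)$ is weakly lower on a more homophilous nested network. Since $M_c$ is the infimum of the capacities with $V(M)=0$, it is weakly lower too. Integrating the steady state equation over $E_z$ and using symmetry,
\[
(\mu+\alpha)L(z)\le s\int\rho^zK\one_{E_z}\le sL(z)+s\rho^{SS}K(E_z,\Omega\setminus E_z).
\]
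As $\mu+\alpha-s=\alpha-\rho^{SS}$, this gives the bound.

\textbf{Part 3.} Here $K(E_z,\Omega\setminus E_z)=(1-h)z(1-z)$, so part 2 gives the upper bound. For the lower bound take $z=1/2$ and $h>\mu/s$. The iterates of $\Theta_z$ are constant on $E_z$ and on its complement, so $\rho^z$ takes a value $u$ on $E_z$ and a value $v$ elsewhere. The function $w=(s-\mu/h)\one_{\Omega\setminus E_z}$ satisfies $w\le\rho^{SS}$ and $\Theta_z(w)\ge w$. Hence $v\ge s-\mu/h$. The steady state equation on $E_z$ gives
\[
u\big(\mu+\alpha-h(s-u)\big)\ge\tfrac12(1-h)(s-u)(s-\mu/h).
\]
By the upper bound, $u=2L(1/2)\to0$ as $h\to1$. Therefore
\[
M_c\ge\frac u2\ge(1+o(1))(1-h)\,\frac{s\rho^{SS}}{4(\alpha-\rho^{SS})}. \qquad\qed
\]

\end{document}
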